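\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Exponentially accurate tuning of extended states in a one-dimensional binary chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two equal impurities separated by $N$ host sites have about $N$ transmission resonances, so a typical Fermi level can be approached only to within a power of $1/N$. We prove that a suitable cluster of the same impurities, occupying at most $L$ sites, has an exact resonance within $e^{-cL}$ of the Fermi level and an exponentially small reflection there. This holds for every impurity strength and every energy in the band outside an explicit discrete set. On that set no cluster transmits better than one impurity, and the best distance is of order $L^{-2}$. The exponential law is optimal for almost every energy. Any finite number of energies whose wave numbers are incommensurate with $\pi$ can be tuned at once. The proof gives a Solovay--Kitaev theorem for transfer matrices with optimal length, without inverses and without assuming algebraic entries.
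\end{abstract}
\maketitle

Uncorrelated disorder localizes the electronic states of a chain \cite{anderson}, but short range correlations can leave isolated energies at which the states are extended. The standard example is the random dimer model \cite{dunlap}. Its defect is transparent at one energy, and so is any arrangement of copies of it. Transport near such energies has been analyzed rigorously for general pairs of building blocks \cite{jss}.

These states matter for conduction when they lie at the Fermi level $E_F$. Ojeda, Huerta-Quintanilla and Rodr\'{\i}guez-Achach \cite{ojeda} studied the generalized dimer, made of two equal impurities with $N$ host sites between them. They found that the number of resonances grows like $N$, and proposed varying $N$ to bring one close to $E_F$. Equally spaced arrays behave similarly \cite{sprung,michalik}. Exact tuning is possible if the values of the potential can be adjusted continuously \cite{rodriguez,mostafazadeh}. With a single impurity species on a lattice, one can only choose which sites are occupied.

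In this paper we determine how accurate that choice can be. The question is one of approximating a matrix within $\delta$ by a short product of given matrices, which is the Solovay--Kitaev problem \cite{dawson}. For dense subgroups of semisimple groups, Kuperberg \cite{kuperberg} obtained length $O(\log^{a}(1/\delta))$ for any $a>1.4404\ldots$. Length $O(\log(1/\delta))$ is known in simple groups for generators with algebraic entries \cite{bg,bisg}. In the noncompact case these results use the inverses of the generators, and the inverse of a transfer matrix is not available in a chain. The inverse-free algorithms have larger exponents \cite{bgt,bsz}. We obtain the exponent $1$ for transfer matrices, with neither inverses nor algebraic entries, and we find all the energies at which tuning fails.

Consider the tight-binding equation
\begin{equation}
\psi_{l+1}+\psi_{l-1}+\epsilon_l\psi_l=E\psi_l,\qquad \epsilon_l\in\{0,\epsilon\},
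\end{equation}
where $\epsilon\ne0$ is fixed, $E=2\cos k$ and $0<k<\pi$. The transfer matrices of a host site and of an impurity are $M_0$ and $M_1=P(-\epsilon)M_0$, where
\begin{equation}
M_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
P(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\end{equation}
A \emph{word} is a finite product of the letters $M_0$ and $M_1$, and a \emph{subword} is a block of consecutive letters. A \emph{cluster} is a finite nonempty set of impurities. Its length is the number of sites from its first impurity to its last, both included.

In the plane wave basis $(e^{\pm ik},1)^t$, a real unimodular matrix $M=(m_{ij})$ belongs to $SU(1,1)$. Its off-diagonal element is, up to a phase,
\begin{equation}
\label{beta}
\beta(M)=\frac{m_{11}-m_{22}+e^{-ik}m_{12}-e^{ik}m_{21}}{2\sin k},
\end{equation}
and the transmission coefficient is $T=(1+|\beta|^2)^{-1}$. A \emph{resonance} is an energy in $(-2,2)$ with $T=1$. One impurity gives $T=(1+\sigma^2)^{-1}$, with $\sigma=\epsilon/(2\sin k)$.

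Since $\beta$ is linear and vanishes on the identity, the Cayley--Hamilton theorem gives the known formula \cite{sprung,ojeda}
\begin{equation}
\label{cheb}
\beta(M^m)=U_{m-1}(\tfrac12\mathrm{Tr}\,M)\,\beta(M),
\end{equation}
where $U_m$ is the Chebyshev polynomial of the second kind. In particular, a word repeated twice is transparent wherever its trace vanishes. The generalized dimer is the case $M=M_1M_0^{d-1}$ with $d=N+1$, whose trace is
\begin{equation}
\Delta_d(E)=2\cos dk-2\sigma\sin dk.
\end{equation}
We shall also use the identity
\begin{equation}
\label{conj}
MP(s)M^{-1}=1+s\begin{pmatrix}-m_{11}m_{21}&m_{11}^2\\-m_{21}^2&m_{11}m_{21}\end{pmatrix},
\end{equation}
which involves only the first column of $M$.

Call $E$ \emph{opaque} if $|\Delta_d(E)|\ge2$ for all $d\ge1$. Let $\phi\in[0,\pi)$ equal $\mathrm{sgn}(\epsilon)\,dk$ modulo $\pi$. Then $|\Delta_d|=2\bigl|\cos\phi-|\sigma|\sin\phi\bigr|$, which is less than $2$ exactly when $0<|\sigma|\tan(\phi/2)<1$. As $d$ varies, $\phi$ is dense if $k/\pi$ is irrational. It runs through the multiples of $\pi/q$ if $k/\pi=p/q$ in lowest terms. Hence $E$ is opaque if and only if
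\begin{equation}
\label{opaque}
k=\frac{\pi p}{q}\quad\mbox{and}\quad|\epsilon|\ge2\sin k\,\cot\frac{\pi}{2q}.
\end{equation}
The threshold is at least $4\cos^2(\pi/2q)$. There are therefore no opaque energies for $|\epsilon|<2$, and finitely many for $|\epsilon|<4$. For any $\epsilon$, Eq.~(\ref{opaque}) shows that they can accumulate only at the band edges. Table 1 lists the first cases.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
$q$ & $E$ & threshold for $|\epsilon|$\\ \hline
2 & $0$ & $2$\\
3 & $\pm1$ & $3$\\
4 & $\pm\sqrt2$ & $2+\sqrt2$\\
5 & $\pm(\sqrt5+1)/2$ & $(5+\sqrt5)/2$\\
5 & $\pm(\sqrt5-1)/2$ & $(5+3\sqrt5)/2$\\
6 & $\pm\sqrt3$ & $2+\sqrt3$\\ \hline
\end{tabular}\\[2mm]
{\footnotesize Table 1. Opaque energies with $q\le6$.}
\end{center}

We can now state the results. Let $D_L(E)$ be the distance from $E$ to the nearest resonance of any cluster of length at most $L$. The positive constants $c$ and $C$ change from line to line. They may depend on $\epsilon$, on the prescribed energies and on other fixed data, but never on $L$ or on the small parameters $\delta$, $r$ and $\rho$.

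(A) \emph{Let $E_j=2\cos k_j$, $j=1,\dots,n$, be distinct energies with every $k_j/\pi$ irrational, and let $\eta>0$. For all small $\delta$ there is a cluster of length at most $C\log(1/\delta)$ that has a resonance within $\delta$ of each $E_j$ and satisfies}
\begin{equation}
\label{peak}
|\beta(E)|\le\delta+\delta^{-\eta}|E-E_j|\quad\mbox{for }|E-E_j|\le\delta^{\eta}.
\end{equation}

(B) \emph{For $n=1$ the conclusion of} (A) \emph{holds at every $E_F\in(-2,2)$ that is not opaque. Thus, for large $L$, $D_L(E_F)\le e^{-cL}$, and the same cluster has $1-T(E_F)\le e^{-cL}$. If $E_F$ is opaque, every cluster has $T(E_F)\le(1+\sigma^2)^{-1}$, and for large $L$}
\begin{equation}
\label{square}
cL^{-2}\le D_L(E_F)\le CL^{-2}.
\end{equation}

(C) \emph{For almost every $E_F$, $D_L(E_F)\ge2^{-L}L^{-3}$ for large $L$. If the clusters have at most a fixed number $m$ of impurities, the distance is at least $cL^{-m-\eta}$ for any $\eta>0$.}

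Statement (C) shows that the logarithm in (A) cannot be improved. With $m=2$, it limits the generalized dimer to an accuracy $N^{-2-\eta}$. Inequality (\ref{peak}) says that $T$ is close to $1$ on a window of width $\delta^{2\eta}$, which for small $\eta$ is far larger than the mismatch $\delta$.

We begin with (C). If $\beta(M)=0$, the imaginary and real parts of (\ref{beta}) give $m_{12}=-m_{21}$ and $m_{11}-m_{22}-Em_{21}=0$. For a cluster of length $\ell$ write $M=M_1M'$. The last equation becomes $\epsilon m'_{11}+m'_{12}+m'_{21}=0$, which has degree exactly $\ell-1$ in $E$. So there are at most $\ell-1$ resonances.

Up to translation there are $2^{L-1}$ clusters of length at most $L$. The set where $D_L<2^{-L}L^{-3}$ thus has measure at most $L^{-2}$, and the Borel--Cantelli lemma applies. Likewise, there are $O(\ell^{m-2})$ clusters of length $\ell$ with at most $m$ impurities. The $\ell^{-m-\eta}$ neighborhoods of their resonances have total measure $O(\ell^{-1-\eta})$. Almost every $E_F$ lies in finitely many of these neighborhoods and is not itself a resonance. This proves (C).

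Next we treat the opaque energies. Put the impurities at $\nu_1<\dots<\nu_m$. Write $\psi_l=a_\mu e^{ikl}+b_\mu e^{-ikl}$ for $\nu_\mu\le l\le\nu_{\mu+1}$, with $a_0=0$ and $b_0=1$ to the left of the cluster. The transmission through the first $\mu$ impurities is then $|b_\mu|^{-2}$. Crossing an impurity at $\nu$ adds $-2\sigma\psi_\nu\sin k(l-\nu)$ to the wave, so
\begin{align*}
b_{\mu-1}&=(1+i\sigma)b_\mu+i\sigma e^{2ik\nu_\mu}a_\mu,\\
b_{\mu+1}&=(1-i\sigma)b_\mu-i\sigma e^{2ik\nu_{\mu+1}}a_\mu.
\end{align*}
Eliminating $a_\mu$, with $d_\mu=\nu_{\mu+1}-\nu_\mu$, we get
\begin{equation}
\label{rec}
e^{-ikd_\mu}b_{\mu+1}+e^{ikd_\mu}b_{\mu-1}=\Delta_{d_\mu}b_\mu.
\end{equation}

Near an opaque $E_F$ the derivative of $\Delta_d$ is $O(d)$. Hence $|\Delta_{d_\mu}(E)|\ge2-\zeta_\mu$, with $\zeta_\mu=Cd_\mu|E-E_F|$. For $y_\mu=|b_\mu/b_{\mu-1}|-1$, Eq.~(\ref{rec}) gives
\[
y_{\mu+1}\ge\frac{y_\mu}{1+y_\mu}-\zeta_\mu,
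\]
and $y_1\ge\tau=\min\{1,(1+\epsilon^2/4)^{1/2}-1\}$. If the length is at most $L$ and $|E-E_F|<cL^{-2}$, then $\sum\zeta_\mu<\tau/L$. The function $y/(1+y)$ is increasing with slope at most $1$ for $y\ge0$, and its value at $\tau/\mu$ is at least $\tau/(\mu+1)$. By induction,
\[
y_\mu\ge\tau/\mu-(\zeta_1+\dots+\zeta_{\mu-1})>0 .
\]
Each impurity thus lowers the transmission, and $T(E)\le(1+\sigma^2)^{-1}$. This gives the bound on $T(E_F)$ and the lower bound in (\ref{square}).

For the upper bound, note that $\Delta_q(E_F)=2(-1)^p$, with derivative $-2(-1)^pq\sigma\ne0$ with respect to $k$. The equation $\Delta_q(E)=2(-1)^p\cos(\pi/m)$ therefore has a root within $C/m^2$ of $E_F$ for large $m$. By (\ref{cheb}) this root is a resonance of $(M_1M_0^{q-1})^m$, and we take $m=\lfloor L/q\rfloor$.

For the remaining statements we evaluate each word at the $n$ energies at once, and regard it as an element of $G=SL(2,\mathbb R)^n$. Scalars become vectors in $\mathbb R^n$, and all formulas are read componentwise. The norm $\|g\|$ is the largest of the $n$ operator norms. We fix a left invariant Riemannian distance on $G$ and write $B_r=B_r^{-1}$ for the open ball of radius $r$ about $1$. The Haar measure $|A|$ is invariant under both translations and under inversion. For sets, $A^m$ denotes the $m$-fold product set.

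We first check that \emph{the words are dense in $G$ under the hypothesis of} (A). Let $H$ be their closure. If an element of $H$ is elliptic ($|\mathrm{Tr}|<2$) in every component, its powers are bounded, and its inverse is a limit of its positive powers. Thus $H$ contains $M_0^{-1}$, and hence $P(-\epsilon)$ and $Q=M_0^mP(-\epsilon)M_0^{-m}$. By (\ref{conj}),
\[
\mathrm{Tr}\,[P(-\epsilon)Q]=2-\epsilon^2\sin^2mk/\sin^2k.
\]
Dirichlet's theorem gives an $m\ge1$ that makes all the $\sin mk_j$ small, and none of them is zero. Then $P(-\epsilon)Q$ is elliptic in every component, so $P(\epsilon)=Q[P(-\epsilon)Q]^{-1}\in H$. Hence $H$ is a closed group. Let $\mathfrak h$ be its Lie algebra.

In component $j$ the powers of $M_0$ are dense in a circle group, so the projection of $\mathfrak h$ contains the tangent line of this circle. The circle acts irreducibly on a complementary plane, and $P(-\epsilon)$ does not preserve the line. The projection is therefore all of $\mathfrak{sl}_2$.

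By Goursat's lemma, the projection of $\mathfrak h$ on two components $j\ne j'$ is either onto or the graph of an isomorphism. In the second case each letter has the same adjoint trace $(\mathrm{Tr}\,M)^2-1$ in both components. Then $E_j^2=E_{j'}^2$ and $(E_j-\epsilon)^2=(E_{j'}-\epsilon)^2$, which is impossible. So for each $j'\ne j$ there are elements of $\mathfrak h$ that vanish in component $j'$ and are arbitrary in component $j$. Iterated brackets of one such element for each $j'$ span the $j$th factor (this is Ribet's argument). Thus $H=G$.

Now let $n=1$, with $k/\pi$ rational and $E_F$ not opaque. Then $M_0$ has finite order and some $M_1M_0^{d-1}$ is elliptic. If the latter has finite order, one of its powers is a fixed cluster with $\beta(E_F)=0$, which satisfies the conclusion of (A) for all small $\delta$. Otherwise its powers are dense in a circle, $H$ is a group, and $H=G$ as above. It remains to treat the case of dense words, for which we prove the following.

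(D) \emph{Suppose that the words are dense in $G$. Let $K\subset G$ be compact and $\eta>0$. For all small $\delta$, every $g\in K$ is within $\delta$ of a word of length at most $C\log(1/\delta)$, all of whose subwords have norm at most $\delta^{-\eta}$.}

This length is optimal when $K$ has interior, since there are fewer than $2^{L+1}$ words of length at most $L$ and $|B_\delta|\le C\delta^{3n}$.

The proof has six steps. The idea is that exchanging one host site for an impurity multiplies a word by a matrix (\ref{conj}), which can be aimed with exponential precision. This controls \emph{ratios} of words. Two measure estimates then turn the ratios into products.

1) \emph{For any bounded open neighborhood $V$ of $1$ and any $g\in G$, both $gV$ and $Vg$ contain words of length at most $C(1+\log\|g\|)$, with $C$ independent of $g$.}

By the singular value decomposition, $g=g_1\cdots g_m$ with $\|g_i\|\le2$ and $m\le1+\log_2\|g\|$. Start from $v_0=1$ and choose successively words $w_i=v_{i-1}^{-1}g_iv_i$ with $v_i\in V$. The elements $v_{i-1}^{-1}g_i$ stay in a fixed compact set, so by density a fixed finite list of words suffices. The product is $w_1\cdots w_m=gv_m$. The proof for $Vg$ is symmetric.

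2) \emph{For small $r$ there is a set $X$ of words of length at most $C\log(1/r)$, lying in a fixed compact set, such that}
\begin{equation}
\label{ratio}
|(XX^{-1})^3B_r|\ge c\,[\log(1/r)]^{-3n}.
\end{equation}

Fix $V$ so that the entries of every $h\in V^2$ are within $1/5$ of those of the identity. Let $\Lambda=\mathrm{diag}(r^{-1/2},r^{1/2})$ and $\mathbf e=(1,0)^t$. Let $\Gamma$ be the grid $(r\mathbb Z\cap[0,1])^n$. All the words chosen below have length $O(\log(1/r))$ by step 1.

For each $x\in\Gamma$, multiply a word in $P(x)^t\Lambda V$ by a word in $V\Lambda^{-3}$. The result is $f_x=P(x)^t\Lambda h\Lambda^{-3}$ with $h\in V^2$, and
\[
f_x\mathbf e=r\alpha_x(1,\tilde x)^t,\qquad |\alpha_x-1|\le\tfrac15,\quad|\tilde x-x|\le\tfrac r4 .
\]
Here $\alpha_x=h_{11}$ and $\tilde x=x+rh_{21}/h_{11}$. We have no finer control of $\alpha_x$. To avoid needing it, we project on a well chosen direction, using the averaging argument of Kaufman \cite{kaufman}.

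For $y\in[0,1]^n$ put $\xi_y(x)=\alpha_x(1+y\tilde x)$. The $j$th component of $\xi_y(x)-\xi_y(x')$ has the form $u+vy_j$, with
\[
|u|+|v|\ge c|\tilde x_j-\tilde x'_j|\ge\tfrac c2|x_j-x'_j|.
\]
The set of $y_j\in[0,1]$ with $|u+vy_j|\le r$ has measure at most $6r/(|u|+|v|)$. This is immediate if $|v|\ge|u|/2$. Otherwise the set is empty unless $|u|+|v|\le3r$. Consequently, the set of $y$ for which $\xi_y(x)$ and $\xi_y(x')$ agree within $r$ in all components has measure at most
\[
C\prod_{j=1}^n\bigl(1+|x_j-x'_j|/r\bigr)^{-1}.
\]
Summing over $x$ and $x'$, we find a $y$ with at most $Cr^{-n}\log^n(1/r)$ such pairs, and we fix it. By the Cauchy--Schwarz inequality, the points $\xi_y(x)$ meet at least $cr^{-n}/\log^n(1/r)$ cubes of a lattice of mesh $r$. Their open $r$-neighborhood $\Omega$, in the maximum norm, lies in $[\frac12,3]^n$ and has volume at least $c/\log^n(1/r)$.

Now multiply a word in $\Lambda V$ by a word in $V\Lambda P(y)$, to get $f'=\Lambda h'\Lambda P(y)$ with $h'\in V^2$. Since $r\Lambda h'\Lambda=\mathrm{diag}(h'_{11},0)+O(r)$, the words $w_x=f'f_x$ satisfy
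\[
w_x\mathbf e=(h'_{11}\xi_y(x),0)^t+O(r).
\]
Let $S=\{-\epsilon(h'_{11}\xi)^2:\xi\in\Omega\}$. This set has volume at least $c/\log^n(1/r)$, and its coordinates satisfy $c\le|s_j|\le C$. By (\ref{conj}), each $P(s)$ with $s\in S$ is within $Cr$ of some $w_xP(-\epsilon)w_x^{-1}$.

Choose a word $w'_x\in(w_xM_0)^{-1}V$. Then $w_xM_0w'_x\in V$, and
\[
w_xM_1w'_x=\bigl[w_xP(-\epsilon)w_x^{-1}\bigr]\,w_xM_0w'_x
\]
is also bounded. Let $X$ consist of these two words for each $x$, together with their left multiples by $M_0$. Then $(XX^{-1})^3B_{Cr}$ contains, for all $s,s',s''\in S$, the element
\begin{multline*}
P(s)\,M_0P(s')M_0^{-1}\,P(s'')\\
=P(s+E)\,P(-s')^t\,P(s''-E).
\end{multline*}
This parametrization is injective. In it, the Haar measure $dm_{11}dm_{21}dm_{22}/|m_{21}|$ of each factor equals $|s'|\,ds\,ds'\,ds''$. Renaming $Cr$ as $r$ gives (\ref{ratio}).

3) \emph{If $A$ is a nonempty open subset of a fixed compact set, then $A^3$ contains a set $B_{c|A|^3}\,\gamma$ with $\gamma\in G$.}

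This is a local analogue of an argument of Gowers \cite{gowers}, and a related mixing inequality appears in \cite{bisg}. We give a direct proof. Let $f$ be the indicator function of $A$ and let $F=f*f$.

Single out one factor of $G$, and in it put $z(x,y)=P(x)\,\mathrm{diag}(y^{1/2},y^{-1/2})$, where now $x\in\mathbb R$ and $y>0$. Every element of $G$ is uniquely $z(x,y)\omega$, with $\omega$ in the product of $SO(2)$ and the other factors. The Haar measure is $y^{-2}dx\,dy\,d\omega$. Set $\chi_\omega(g)=f(\omega^{-1}g)$, so that $\|\chi_\omega\|_2^2=|A|$. Since $z(b,a)^{-1}z(x,y)=z((x-b)/a,y/a)$, the Fourier transform in $x$ gives
\[
\hat F(\lambda,y,\omega')=\int\hat f(\lambda,a,\omega)\,
\hat\chi_\omega\!\left(a\lambda,\frac ya,\omega'\right)\frac{da\,d\omega}{a}.
\]
Here $(a,\omega)$ ranges over a fixed compact set, with $a$ bounded away from zero. Apply the Cauchy--Schwarz inequality in $(a,\omega)$ and integrate over $y$ and $\omega'$. In the factor containing $\hat\chi_\omega$, take $y/a$ and $a\lambda$ as new variables and use Plancherel's theorem. This gives
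\[
\int|\hat F|^2\frac{dy\,d\omega'}{y^2}\le\frac{C|A|}{|\lambda|}\int|\hat f(\lambda,a,\omega)|^2da\,d\omega .
\]
Multiply by $|e^{i\lambda s}-1|^2\le2|\lambda s|$ and integrate over $\lambda$. We obtain $\|F(P(s)\,\cdot)-F\|_2\le C|s|^{1/2}|A|$.

Conjugating $A$, we get the same bound for any fixed conjugate of the subgroup $P(s)$, in any factor. Three conjugates per factor can be chosen whose generators form a basis of the Lie algebra. For small $\rho$, every $h\in B_\rho$ is then a product of $3n$ elements of these subgroups with parameters $O(\rho)$. Hence $\|F(h\,\cdot)-F\|_2\le C\rho^{1/2}|A|$, and one more use of Cauchy--Schwarz gives
\[
|(F*f)(hg)-(F*f)(g)|\le C\rho^{1/2}|A|^{3/2}.
\]
The function $F*f$ has integral $|A|^3$ and support in a fixed compact set, so it is at least $c|A|^3$ at some point $\gamma$. It is therefore positive on $B_\rho\gamma$ if $\rho$ is a small constant times $|A|^3$. It vanishes outside $A^3$, which proves the claim.

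4) \emph{Fix $m\ge2$ and a compact set. There is an integer $m'$ such that, if $r$ is small and a subset $X$ of that compact set satisfies $|(XX^{-1})^mB_r|\ge r^{1/12}$, then}
\begin{equation}
\label{ball}
B_{c\sqrt r}\,\gamma\subset X^{m'}B_{Cr}
\end{equation}
\emph{for some $\gamma$ in a fixed compact set.}

We use Ruzsa's triangle inequality and its standard consequence for triple products \cite{tao}. For nonempty bounded open sets,
\begin{equation}
\label{ruzsa}
|YZ|\,|W|\le|YW^{-1}|\,|WZ|.
\end{equation}
Indeed, the convolution of the indicators of $YW^{-1}$ and $WZ$ is at least $|W|$ on $YZ$.

For such a set $A$ let $\kappa=|A^3|/|A|$, and note that $|A|\le|A^2|\le|A^3|$. Take for $(Y,Z,W)$ the triples $(A^2,A^{-1},A^{-1})$, $(A^{-1},A^2,A)$ and $(AA^{-1},A,A)$ in turn. We find
\[
|A^2A^{-1}|,\ |A^{-1}A^2|\le\kappa^2|A|,\quad|AA^{-1}A|\le\kappa^3|A|.
\]
By inversion, every product of three factors $A^{\pm1}$ has measure at most $\kappa^3|A|$. For a longer product, use (\ref{ruzsa}) with $W=A$ and with $Y$ the first two factors. Each extra factor then costs at most $\kappa^3$, so
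\begin{equation}
\label{triple}
|(AA^{-1})^m|\le\kappa^{6m-6}|A|.
\end{equation}

Put $A_0=B_rX$ and $A_{i+1}=A_i^3$. Each $A_i$ contains a right translate of $A_0$, so $(A_iA_i^{-1})^m$ contains $(XX^{-1})^mB_r$. With $\vartheta=1-1/(6m-6)$, inequality (\ref{triple}) gives
\[
|A_{i+1}|\ge r^{(1-\vartheta)/12}|A_i|^{\vartheta}.
\]
Since $|A_0|\ge r^{4n}$ for small $r$, it follows that $|A_i|\ge r^{1/12+4n\vartheta^i}$. Fix $i$ with $4n\vartheta^i\le1/12$, so that $|A_i|\ge r^{1/6}$. By step 3, $A_{i+1}$ contains a set $B_{c\sqrt r}\gamma$. Finally $A_{i+1}\subset X^{m'}B_{Cr}$ with $m'=3^{i+1}$, because multiplication of a fixed number of bounded elements is Lipschitz. This proves (\ref{ball}).

5) \emph{The length bound in} (D) \emph{holds.}

Apply steps 2 and 4 with $r=c\delta$, where $c$ is small. They give a $\delta_*\in(0,1)$ and, for each $\delta<\delta_*$, an element $\gamma(\delta)$ of a fixed compact set with the following property:

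($*$) every point of $B_{\delta^{2/3}}\gamma(\delta)$ is at distance less than $\delta$ from a word of length at most $C\log(1/\delta)$.

Let $\delta_i=\delta^{(2/3)^i}$, and let $I=O(\log\log(1/\delta))$ be the first index with $\delta_I\ge\delta_*$. Define $g_0=g$ and $g_{i+1}=g_i\gamma(\delta_i)^{-1}$ for $i<I$. As $\|g_I\|\le C^{1+I}$, step 1 gives a word $w_I$ of length $O(1+I)$ with $w_I^{-1}g_I\in B_{\delta_I}$.

Suppose that $w_{i+1}^{-1}g_{i+1}\in B_{\delta_{i+1}}$. Then $w_{i+1}^{-1}g_i\in B_{\delta_{i+1}}\gamma(\delta_i)$, and ($*$) gives a word $u_i$ at distance less than $\delta_i$ from this element. The word $w_i=w_{i+1}u_i$ then satisfies $w_i^{-1}g_i\in B_{\delta_i}$. The final word $w_0=w_Iu_{I-1}\cdots u_0$ is within $\delta$ of $g$. Its length is at most
\[
C(1+I)+C\sum_{i\ge0}(2/3)^i\log(1/\delta)=O(\log(1/\delta)).
\]

6) \emph{The subwords can be given norm at most $\delta^{-\eta}$.}

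Let $X$ be the set of words in $B_2$ of length at most $C_0\log(1/\rho)$, including the empty word. By step 5 we can fix $C_0$ so that $B_1\subset XB_\rho$ for small $\rho$. The subwords of these words have norm at most $\rho^{-C_1}$, for a fixed $C_1$.

We refine this set by the commutator step of Solovay and Kitaev \cite{dawson}. If $Y=Y^{-1}$ and $B_1\subset YB_\rho$ with $\rho$ small, then $B_1\subset Y^{13}B_{\rho^{4/3}}$. To see this, write an element of $B_1$ as $y\exp Z$, with $y\in Y$ and $Z=O(\rho)$. Each standard basis vector of $\mathfrak{sl}_2$ is a bracket, so $Z=\sum_{i=1}^3[R_i,R'_i]$ with $R_i,R'_i=O(\rho^{1/2})$. Approximate $\exp R_i$ and $\exp R'_i$ within $\rho$ by elements of $Y$. Their group commutator is $1+[R_i,R'_i]+O(\rho^{3/2})$, so the product of the three commutators is $\exp Z+O(\rho^{3/2})$.

Repeating this a fixed number $t$ of times from $Y=XX^{-1}$ gives $B_1\subset(XX^{-1})^{13^t}B_r$, where $\rho=r^{(3/4)^t}$. Step 4 now yields ($*$) again, with each word a product of a bounded number $m'$ of words of $X$.

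Run the recursion of step 5 with this version of ($*$). A subword of $w_0$ consists of at most a piece of $w_I$, at most $m'I$ complete words lying in $B_2$, and at most two fragments of such words. Its norm is at most
\[
C^{1+I}\,\delta^{-2C_1(3/4)^t}.
\]
The constant $C_1$ does not depend on $t$, and $C^{1+I}$ is at most a power of $\log(1/\delta)$. Choosing $t$ with $2C_1(3/4)^t<\eta$ completes the proof of (D).

We can now build the cluster of (A) and (B). Let every component of $g$ equal
\[
\begin{pmatrix}0&-2\\1/2&0\end{pmatrix},
\]
which has zero trace and $\beta\ne0$. Use (D) with $\delta^2$ and $\eta/6$ in place of $\delta$ and $\eta$. It gives a word $w$ of length $\ell\le C\log(1/\delta)$ with $w(E_j)=g+O(\delta^2)$, whose subwords have norm at most $R=\delta^{-\eta/3}$ at each $E_j$. For small $\delta$ this word contains an impurity, because $\beta(w(E_j))\ne0$. Our cluster is $w^2$, a dimer whose two units are copies of $w$.

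Close the sites of $w$ into a ring, with a phase $e^{i\theta}$ on one bond. The eigenvalues of the ring Hamiltonian $H_\theta$ are the roots of $\mathrm{Tr}\,w(E)=2\cos\theta$. So each $E_j$ is an eigenvalue of $H_\theta$ for some $\theta=\pi/2+O(\delta^2)$. These matrices are Hermitian and $\|H_\theta-H_{\pi/2}\|\le2|\theta-\pi/2|$. Hence $\mathrm{Tr}\,w$ has a zero within $C\delta^2<\delta$ of $E_j$. By (\ref{cheb}), this zero is an exact resonance of $w^2$.

For $|E-E_j|\le\delta^\eta$ and small $\delta$ we have $2\ell R^2|E-E_j|\le1$. Expanding the product in powers of $E-E_j$ gives
\begin{align*}
\|w(E)-w(E_j)\|&\le R\bigl[(1+R|E-E_j|)^\ell-1\bigr]\\
&\le2\ell R^2|E-E_j|.
\end{align*}
Thus $w(E)$ stays bounded, and by (\ref{cheb})
\[
|\beta(w^2)|\le C\,|\mathrm{Tr}\,w(E)|\le C\delta^2+C\ell R^2|E-E_j|.
\]
For small $\delta$ this implies (\ref{peak}), and (A) and (B) are proved.

Finally, place $m$ copies of the cluster in the host lattice, without overlap and with arbitrary or random gaps. At each of the $n$ tuned resonances the whole sample has $T=1$, so the states are extended. In the plane wave basis the host matrices are unitary and a cluster has norm $\exp(\mathrm{arsinh}|\beta|)$. At the prescribed energies themselves we therefore have
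\begin{equation}
T(E_j)\ge\cosh^{-2}(m\delta)
\end{equation}
for every arrangement. With clusters of at most $L$ sites, the localization length at each $E_j$ can thus be made at least $e^{cL}$.

In conclusion, one impurity species of any strength is enough to place extended states exponentially close to the Fermi level, whereas the generalized dimer typically reaches only a power of its length. The exponential law is optimal for almost every energy. It fails exactly at the energies (\ref{opaque}), where the sharp law is $L^{-2}$. Statement (D) also allows one to prescribe the full scattering matrices at several energies. The result is one of existence. We have not found the best constant $c$, and we give no method for finding the cluster faster than a search through the $\delta^{-O(1)}$ candidate words.

\end{document}
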